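# Bistability and critical elite size in the PageRank opinion model on Ulam networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the PageRank opinion formation model on large Ulam networks of the intermittency map, where simulations had indicated almost no bistability. We prove that a transition occurs at tenacity a = 3/4. For 1/2 < a < 3/4 a positive fraction of the N nodes lies in frozen communities, while for a > 3/4 one node decides the opinion of a positive fraction of the society. For the map parameters used in the simulations and a ≥ 0.8, this node decides all but 4√N opinions. The society is then bistable at every initial fraction, and the critical elite size is exactly ⌈√(N/2)⌉. At a = 1/2 every small coalition stays small.

## 1. Introduction

A basic question of sociophysics is whether the initial support of an opinion determines its final support [1]. On social networks the answer depends on the unequal authority of the voters. Kandiah and Shepelyansky [2] measured this authority by PageRank and introduced the PageRank opinion formation (PROF) model. On university networks they found a strong elite and a range of bistability, in which one initial fraction of an opinion can lead to very different final fractions. Later numerical work treated nonlinear PageRank weights [3] and an Ising version of the Google matrix [4].

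Ulam networks are obtained by dividing the phase space of a map into cells. For intermittency maps their PageRank decays as a power law, like that of the Web [5]. Chakhmakhchyan and Shepelyansky [6] simulated the PROF model on such a network with 10⁴ nodes. They reported that an opinion dies out below a critical fraction f_c, with f_c ≈ 0.3 at a = 0.8, and they saw only weak bistability, for a > 0.7. They also observed a critical elite size that decreases with a. We know of no later result on this system, and of no proof concerning its final state.

Here we treat large networks and unlimited time rigorously. For a ≥ 0.8 we find the final state, up to a vanishing fraction of nodes, from every initial state. An arbitrarily small random minority wins with a probability that stays positive as N grows, so the threshold f_c disappears. We also obtain the critical elite size exactly, locate a transition at a = 3/4, and prove the weakness of the elite observed in [6] at a = 1/2.

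Several tools are borrowed. Monotone densities in the Ulam method appear in [7, 8], and power-weighted monotonicity for intermittent maps in [9]. Our frozen communities are cohesive sets in the sense of Morris [10]. Energy functions for majority rules go back to [11], and slowly varying link weights are used in [12, 13]. Berger [14] constructed graphs on which a bounded set converts everybody under the unweighted majority rule.

Section 2 defines the model and states the results, and Section 3 estimates the PageRank. Sections 4–6 prove the three theorems. Section 7 is a discussion.

## 2. The PROF model and the intermittency network

For z₁ > 1 and 0 < z₂ ≤ 1 the intermittency map is

$$T(x)=\begin{cases}x+(2x)^{z_1}/2,&0\le x<1/2,\\[2pt] 1-\dfrac{2(1-x)+(1-x)^{z_2}}{1+2^{-z_2}},&1/2\le x\le 1.\end{cases}$$

We call z₁ = 2, z₂ = 0.2, the values used in [6], the *standard parameters*. The inverses u and v of the left and right branches are increasing and concave on [0,1], with slopes at most 1.

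Let N be even, x_k = k/N and I_k = [x_{k−1}, x_k). We use the exact Ulam matrix S_{ij} = N|I_j ∩ T⁻¹I_i|. As in [6] the damping factor is 1, so the PageRank satisfies SP = P.

If S_{ij} > 0 we write j → i, and call j a *parent* of i and i a *child* of j. Node k has one or two *left parents*, the cells covering u(I_k), and one or two *right parents*, the cells covering v(I_k).

Each node is red (σ = +1) or blue (σ = −1). When updated, node i takes the sign of

$$\Sigma_i=a\sum_{j\to i}P_j\sigma_j+b\sum_{i\to j}P_j\sigma_j,\qquad b=1-a,\quad 0<a<1,$$

and it keeps its color if Σ_i = 0. Nodes are updated one at a time, in any order that is independent of the colors and visits every node infinitely often.

Let f(t) be the red fraction and f_f = lim inf f(t). In a *random start*, nodes are red independently with probability f_i ∈ (0,1). In an *elite start*, exactly the N_top nodes of highest PageRank are red.

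A set of nodes is *frozen* if each member i gives more than half of the total weight in Σ_i to members. A frozen set of one color keeps that color forever.

A node k ≤ N/2 links to itself exactly when T(x_{k−1}) < x_k. The last such node is the *pivot*

$$K=\lceil (N/2)^{1-1/z_1}\rceil .$$

Let σ* be the color of K when node K+1 is first updated. Below, "large N" may depend on the parameters, but not on the initial state or the update order.

**Theorem 1.** Let z₁ > 1 and 0 < z₂ ≤ 1.

(i) If a > 3/4, there is η > 0 such that, for large N, all nodes K ≤ k ≤ ηN eventually take and keep the color σ*. For a random start, Var f_f ≥ η²f_i²(1−f_i)²/2.

(ii) If 1/2 < a < 3/4, then for every η > 0 there is c > 0 such that, for large N, the nodes K < k ≤ ηN contain at least cN disjoint frozen sets of 18 nodes. Red unanimity therefore needs at least cN initially red nodes, however they are chosen.

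**Theorem 2.** Take the standard parameters, a ≥ 0.8 and N large. From any initial state, all but at most 4√N nodes eventually take and keep the color σ*. Moreover:

(i) For a random start, f_f ≥ 1 − 4/√N with probability W, and f_f ≤ 4/√N otherwise, where f_i² ≤ W ≤ 1 − (1−f_i)². If K+1 is visited before K, then W = f_i.

(ii) For an elite start, f_f ≥ 1 − 4/√N if N_top ≥ ⌈√(N/2)⌉, and f_f ≤ 4/√N otherwise. For a ≥ 0.85 the first case gives exact unanimity.

**Theorem 3.** Take the standard parameters and a = 1/2. For every δ > 0 there is p > 0 such that, for large N, every initial state with f(0) ≤ p has f(t) ≤ δ at all times.

## 3. The PageRank of the network

### 3.1. General parameters

Every node k > 1 has a left parent below k, so node 1 reaches all nodes. The children of a block of consecutive nodes in one half form a strictly longer block. Hence every node reaches N/2+1, which links to 1. The PageRank is therefore unique and positive.

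The operator g ↦ g(u)u′ + g(v)v′ preserves nonnegative decreasing functions, and so does averaging over cells. Thus P_k decreases with k, strictly so because u′ is strictly decreasing. The index of a node is therefore its rank.

We rescale P so that P_{N/2+1} = 1, and put g = P_k on I_k. Stationarity gives

$$\int_{u(x_k)}^{x_k}g=\int_{1/2}^{v(x_k)}g,\tag{1}$$

$$P_k\ge u'(x_k)\,g(u(x_k)).\tag{2}$$

Let L_k and R_k be the PageRanks of the first left parent and the first right parent of k. Apply (1) at x_{k−1}, or at x₁ if k = 1. Since x − u(x) ≤ (2x)^{z₁}/2 and v(x) − 1/2 ≥ x/2, we get

$$R_k\le\rho(x_k)L_k,\qquad \rho(x)=2(2x)^{z_1-1}.\tag{3}$$

### 3.2. Standard parameters

We write u and v for u(x) and v(x). Now x = u + 2u² and 1/u′ = 1 + 4u = √(1+8x). With w = 1 − v and c₀ = 1 + 2^{−0.2},

$$x=1-\frac{2w+w^{0.2}}{c_0},\quad v'=\frac{c_0}{2+0.2w^{-0.8}},\quad \kappa:=-\frac{v''}{v'}=\frac{0.16\,c_0}{(2w^{0.9}+0.2w^{0.1})^2}.$$

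So v′ decreases and κ increases. The following rounded values of these formulas will be needed.

| v | x | v′ | κ |
|---|---|---|---|
| 0.5 | 0 | 0.7966 | 0.189 |
| 0.65 | 0.1924 | 0.7594 | 0.326 |
| 0.693 | 0.2496 | 0.7439 | 0.397 |
| 0.703 | 0.2631 | 0.7399 | 0.416 |
| 0.75 | 0.3275 | 0.7177 | 0.534 |
| 0.793 | 0.3885 | 0.6915 | 0.697 |
| 0.82 | 0.4282 | 0.6708 | 0.843 |
| 0.866 | 0.4991 | 0.6238 | 1.240 |
| 0.9 | 0.5558 | 0.5735 | 1.775 |
| 0.965 | 0.6891 | 0.3800 | |
| 0.992 | 0.7879 | 0.1624 | |
| 0.996 | 0.8185 | 0.1007 | |

Put A_v = 7v′/(8v) + κ. Bounding its two monotone terms between adjacent rows gives

$$A_v\ge1.2\ \text{ everywhere},\qquad A_v\ge1.75\ \text{ for }x\ge1/2.\tag{4}$$

For the iterates uⁿ of u we also have

$$\sum_{n\ge0}(u^n)'(y)\,u^n(y)=y+\frac14,\qquad \sum_{n\ge0}(u^n)'(y)\ge\frac1{2y}+s\quad\text{if } s\le1+\frac1{2+4u(y)}.\tag{5}$$

Indeed, F(y) = y + 1/4 satisfies F = y + F(u)u′. Similarly, F(y) = 1/(2y) + s satisfies F ≤ 1 + F(u)u′ under the stated condition, which persists as y decreases. We iterate both relations. The remainders vanish, because y_n = uⁿ(y) ∼ 1/(2n) and hence

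$$\frac{(u^n)'(y)}{y_n}=\frac1y\prod_{m=1}^n\frac{1+2y_m}{1+4y_m}\to0 .$$

**Lemma 1.** Every sequence N → ∞ has a subsequence along which g converges, uniformly on compact subsets of (0,1), to a continuous function h ≍ 1/x satisfying

$$h=h(u)u'+\varphi,\qquad \varphi=h(v)v'.\tag{6}$$

The function x^{2/3}h decreases on (0,1), and x^{7/8}h decreases on (1/2,1). Consequently e^{1.2x}φ decreases.

*Proof.* Iterating (2) bounds g above and below on each interval [ε,1), uniformly for large N. Helly's selection theorem gives a decreasing limit h. It satisfies (1) at every x, which implies h ≍ 1/x with absolute constants. Differentiating gives (6) for both one-sided limits.

The weight ω(x) = x^{3/2} satisfies

$$\omega(Ty)/T'(y)<\omega(y)\tag{7}$$

inside both branches. The jumps J ≥ 0 of h obey J = J(u)u′ + J(v)v′, and ΣJω is finite. Multiplying by ω and summing contradicts (7) unless J = 0. So h is continuous, and the convergence is locally uniform.

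Let λ = 2/(3x) for x < 1/2 and λ = 7/(8x) for x > 1/2. Put E = h′ + λh and A_u = λ(u)u′ − u″/u′. Differentiating (6) gives, almost everywhere,

$$E=E(u)u'^2+E(v)v'^2-\big[h(u)u'(A_u-\lambda)+\varphi\,(A_v-\lambda)\big].$$

We claim that the bracket is nonnegative. For x > 1/2, put r = 1 + 4u ∈ [√5, 3]. Then xA_u = 5/6 + 1/(3r) − 1/(2r²) > 7/8, and xA_v ≥ 7/8 by (4).

For x < 1/2 we have x(A_u − λ) = 8u(1+u)/[3(1+8x)]. Iterating (6) gives

$$h(y)\ge\sum_{n\ge0}(u^n)'(y)\,\varphi(u^ny).\tag{8}$$

Since φ decreases, (5) yields h(u)u′ = h − φ ≥ φ(1+u)/(2x). Hence x/φ times the bracket is at least

$$\frac4{3(1+8x)}+x-\frac23\ \ge\ \frac2{\sqrt6}-\frac18-\frac23>0 .$$

This proves the claim.

The positive part of E therefore obeys E₊ ≤ E₊(u)u′² + E₊(v)v′². Also E₊ ≤ λh = O(x⁻²), so E₊ω is integrable. Integrating against ω and using (7) gives E₊ = 0. As h is decreasing, the bound h′ ≤ −λh implies the two monotonicity statements. The last assertion follows from (4). ∎

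Put L = h(u), R = h(v) and Q = h(Tx). These are the limiting weights of a left parent, a right parent and a child. We set h(1) = h(1−), and use the left branch of T in Q at x = 1/2.

**Lemma 2.**

(a) 4L > 8R + 3Q for 0 < x ≤ 0.262.

(b) L > R + Q for 1/4 ≤ x ≤ 0.389.

(c) L > 2R + Q for 0.389 ≤ x ≤ 1/2.

(d) L > 2.4R for 1/2 ≤ x ≤ 1.

*Proof.* Write φ = φ(x) = Rv′. For y ≤ x, Lemma 1 gives φ(y) ≥ φ·[1 + 1.2(x−y)]. We insert this in (8) at the point u and use (5):

$$L/\varphi\ge\frac1{2u}+s+0.3+1.2sx\qquad\text{if } s\le1+\frac1{2+4u(u)}.\tag{9}$$

Two applications of (6) give

$$Q=\frac{L/(1+4u)+\varphi}{1+4x}+\varphi(Tx).\tag{10}$$

(a) Here u ≤ 0.19 and s = 1.38 is allowed. So L/φ ≥ Λ, where Λ = 1/(2u) + 1.68 + 1.65x. We have

$$\Lambda/(1+4u)+1\le1/(2x)+1.8,$$

since this is equivalent to 0.21u + 0.2u² + 6.6u³ ≤ 0.12. Also φ(Tx)/φ ≤ e^{−2.4x²} ≤ 1 − 2x² ≤ 9/8 − x.

By (10), the expression 4L − 3Q increases with L, so we may replace L by Λφ. Using 1/(2u) = 1/(2x) + 1/(1+2u), we obtain

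$$\frac{4L-3Q}{\varphi}\ge\Big(\frac1{2x}+9.6x\Big)+\frac4{1+2u}+\frac{0.6}{1+4x}+3.345 .$$

The right side is at least 4.38 + 2.89 + 0.29 + 3.345 > 10.9. On the other hand 8R/φ = 8/v′ < 10.82.

(b) Here u ≤ 0.257 and s = 1.36 is allowed, so L ≥ 4φ. Since v′ > 0.69, we get R < 0.363L. Also Tx/u = (1+2u)(1+2x) > 2, so Q ≤ 2^{−2/3}L < 0.63L.

(c) Equation (6) at the point v reads

$$h(u(v))=\sqrt{1+8v}\,\big[R-h(v(v))\,v'(v)\big].\tag{11}$$

In this range 0.793 < v < 0.867, v(v) > 0.992 and v′(v) < 0.163. Lemma 1 gives h(v(v)) ≤ (0.867/0.992)^{7/8}R < 0.89R. Hence h(u(v)) ≥ 2.316R.

Suppose first that v ≥ Tx. Then h(x) ≥ h(u(v)), and (6) gives

$$L\ge2.027\,(2.316-0.692)R>3.29R .$$

Moreover v(Tx) > 0.965, so φ(Tx) ≤ 0.381(0.867/0.965)^{7/8}R < 0.348R. By (10), Q ≤ 0.193L + 0.62R. Therefore 2R + Q < 0.99L.

Suppose now that v < Tx, so that Q ≤ R. The concave function v − T is positive at x = 0 and at the point where v = 0.82. So in this case v > 0.82 and v′(v) < 0.101, and (11) gives h(u(v)) > 2.47R. Since u(v) > 0.437 and u < 0.31, we get L > (0.437/0.31)^{2/3}·2.47R > 3R.

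(d) Here v > 0.82 and v ≥ x, so L ≥ h(u(v)) > 2.47R. ∎

It suffices to prove Theorems 2 and 3 along the subsequences of Lemma 1. For fixed η > 0 and large N, Lemma 2 then holds for the actual PageRanks of the neighbors of each node with x_k ≥ η. Near the point 1 only upper bounds on g are needed, and these follow from monotonicity.

## 4. The pivot and the frozen communities

### 4.1. Proof of Theorem 1(i)

Since a > 3b, we can choose η < 1/2 with T′(η) ≤ 2 and a(1 − 2ρ(η)) > 3b. A node K < k ≤ ηN has its left parents in [K, k). It has at most three children, each of PageRank less than L_k. By (3), its first left parent outweighs all its right parents and children together. So whenever its left parents agree, it copies them.

The only left parent of K+1 is K. After the first update of K+1, both nodes have color σ*. We show that this pair is frozen.

For j ≤ K, the left side of (1) at x_j equals P_j(2u(x_j))^{z₁}/2, while the right side increases with j. Concavity of u gives P_K/P_{K−1} ≥ (1 − 1/K)^{z₁}, which tends to 1. The left parents of K are K−1 and K. Its children are K, K+1 and possibly K+2. Hence, for large N,

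$$\sigma^*\Sigma_K\ge P_K-a\big(1+2\rho(x_K)\big)P_{K-1}>0 .$$

So the pair keeps the color σ*, and induction on k proves the first assertion.

Now compare two starts that differ only in this pair, which is red in one and blue in the other, under the same update order. The rule is monotone, so the first red set always contains the second. Their final fractions differ by at least η − K/N. The two states of the pair have probabilities f_i² and (1−f_i)². This gives Var f_f ≥ f_i²(1−f_i)²(η − K/N)². ∎

### 4.2. Proof of Theorem 1(ii)

*The pattern.* We build a set out of seven blocks of consecutive nodes, called generations.

- Generation 0 is a node k with a single left parent.
- Generation 1 consists of the children of k.
- Generation 2 consists of the children of generation 1, except the first.
- Each of generations 3 to 6 consists of the children of the preceding generation, except the first and the last.

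We require three members to have three children each: k, the first node of generation 1 and the last node of generation 2. All other members must have two children. No endpoint of a member's cell may map to a grid point. The generations then have sizes 1, 3, 4, 4, 3, 2, 1, which add up to 18.

*Stability.* For the moment set all PageRanks equal to 1 and ignore right parents. The weight inside the set minus the weight outside is as follows.

- For k it is 3b − a.
- For both ends of generation 1 and the last node of generation 2 it is at least b. Their two left parents cancel, and they have two children inside and at most one outside.
- For the other nodes of generations 1 to 5 it is at least a. All their left parents and at least one of their two children are inside.
- For the node of generation 6 it is 2a − 2b.

These margins are all positive when 1/2 < a < 3/4.

Let x_k lie in a fixed compact interval of (0,η) close to 0. By a bounded number of applications of (2), the PageRanks of all members, left parents and children agree within a factor as close to 1 as we wish. By (3), the right parents are relatively as light as we wish. So the set is frozen for large N.

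*Existence.* Let θ_n be the fractional part of NTⁿ(x_k) for −1 ≤ n ≤ 7, where T⁻¹ means u. Thus θ₀ = 0. Put ε_n = T′(Tⁿx_k) − 1, which we may assume lies in (0, 1/10). In units of cells, and for bounded i, the grid point ⌊NTⁿx_k⌋ + i maps to

$$\lfloor NT^{n+1}x_k\rfloor+\theta_{n+1}+(1+\varepsilon_n)(i-\theta_n)+O(1/N).$$

Call the fractional part of the image of a cell's left endpoint its *phase*. Up to errors O(1/N), the phase advances by ε_n from cell to cell, and a cell has three children when its phase exceeds 1 − ε_n.

Choose θ₁, …, θ₇ in turn. In generations 0, 1 and 2, give the distinguished node the phase 1 − ε_n/2. In the other generations, give the first node the phase 1/2. Finally take θ₋₁ > u′(x_k), so that k has one left parent. These choices produce the pattern and tolerate small perturbations. So the pattern occurs whenever x_k lies in a certain interval and (θ₋₁, θ₁, …, θ₇) lies in a certain open box.

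It remains to see that these vectors are equidistributed. Let ψ = Σ_{n≠0} m_nTⁿ be a nonzero integer combination. Continued along the left branch, the functions Tⁿ are analytic on (0,∞) and grow with the distinct exponents z₁ⁿ. Hence ψ is not affine, and ψ″ has finitely many zeros on our interval.

On any subinterval where |ψ″| lies between two positive constants, van der Corput's second derivative test gives Σ_k exp(2πiNψ(k/N)) = O(√N) [15]. The full sum is therefore o(N), and Weyl's criterion gives equidistribution.

So a positive fraction of all k produce the pattern. Each node lies in a bounded number of the resulting sets, so a positive fraction of them can be chosen disjoint. ∎

## 5. The tenacious society

We prove Theorem 2. Here a ≥ 4b, and by symmetry we may assume that σ* is red.

Let 𝔅 be the set of nodes that are blue at arbitrarily late times. All other nodes are eventually red forever. Hence each member of 𝔅 gives at least half of its weight to 𝔅. By Theorem 1(i), 𝔅 misses [K, ηN].

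Call k ∈ 𝔅 ∩ (K, N/2] a *source* if it has no left parent in 𝔅. Every node of 𝔅 ∩ (K, N/2] is a source or descends from one along the left branch.

**Step 1: location of the sources.** A node of the left half has at most four children, and it can have four only if x_k > 1/4. By Lemma 2(a), a source with x_k ≤ 0.262 has four children. So 𝔅 misses [K, N/4]. It follows that every node of 𝔅 in (K, 0.37N] is a source.

By Lemma 2(c), all sources have x_k < 0.389. By Lemma 2(b), each source has two right parents, and both are in 𝔅.

**Step 2: ancestors.** Let k be a source with k−1 and k−2 outside 𝔅, and let r be its first right parent. Then r has two or three children, and k is the last of them. The others are heavier and lie outside 𝔅. By Lemma 2(d), r must have a left parent m in 𝔅.

The position of m is u(v(x_k)) + O(1/N), and u(v(x_k)) > u(0.693) > 0.389. So m is not a source, and it has a left parent k′ in 𝔅. This node satisfies

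$$x_{k'}=\Theta(x_k)+O(1/N),\qquad\Theta=u\circ u\circ v.\tag{12}$$

Since Θ < 0.31, the node k′ is a source. We choose one such k′ and call it the *ancestor* of k.

The map Θ is an increasing contraction, with Θ(1/4) > 1/4 and Θ(0.262) < 0.26. Its fixed point x* lies in (1/4, 0.26).

**Step 3: sources in the window 1/4 < x_k ≤ 0.262.** The sequence d_k = NT(x_k) − 2k is convex, and its increments in the window are at most 0.048. Node k has four children exactly when d_{k−1} < n < d_k for some integer n. So the sources in the window are at least 20 nodes apart. By Step 2, each has an ancestor, and the ancestor lies in the window.

An ancestor has four children, located where T′ < 2.6. These have at most 12 children, located where T′ < 1.36. The children of those form a block of at most 18 nodes. Hence two sources in the window cannot have the same ancestor.

The ancestor map is thus a permutation of the sources in the window, so each of them is periodic under it. By (12) and the contraction property, they all lie within O(1) nodes of Nx*.

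**Step 4: there are no other sources.** Suppose that k is the first source beyond the window. All nodes of 𝔅 in (K, k) lie within O(1) of Nx*, because their children lie near T(x*) = u(v(x*)) > 0.389.

So Step 2 applies to k. But x* < Θ(0.262) ≤ Θ(x_k) < x_k, and both strict inequalities have margins independent of N. The ancestor of k is then an earlier source far from Nx*, a contradiction.

It follows that 𝔅 ∩ (K, N/2] has O(1) nodes. If a ≥ 0.85 it is empty. Indeed, then a/b > 16/3, and Lemma 2(a) gives a(L − 2R) > 4bQ, which excludes sources in the window.

**Step 5: the right half.** By Lemma 2(d), a node of 𝔅 in the right half has a left parent in 𝔅, or a child of smaller index in 𝔅. This includes node N, the only one there with a self-link. It is its own sole right parent, and its self-weight P_N is at most 2aR_N.

So every node of 𝔅 is obtained by repeatedly taking right parents, starting from 𝔅 ∩ [1, K) or from a set of O(1) nodes. The latter set is empty if a ≥ 0.85.

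Since v′ < 0.8, the right parents of a block of n nodes form a block of at most 0.8n + 2 nodes. After O(log N) steps, such blocks lie among the last O(1) nodes. Therefore

$$|\mathfrak B|\le5K+O(\log N)\le4\sqrt N .$$

**Step 6: the two kinds of start.** If K and K+1 agree initially, their common color is σ*. If K+1 is visited first, σ* is the initial color of K. This proves (i).

The set {1, …, K} is frozen. Its only outside neighbors are the right parents, which are negligible by (3), and at most two children of K, of total weight less than 2bP_K < P_K. So N_top ≥ K gives σ* = +1 and 𝔅 ∩ [1, K) = ∅. For a ≥ 0.85, Step 5 then shows that 𝔅 is empty. If N_top < K, both K and K+1 start blue, and σ* = −1. This proves (ii). ∎

## 6. The balanced society

We prove Theorem 3. Fix small γ ≤ 1/5 and ε, to be chosen in that order, and let N be large. The positive constants c and C depend on neither γ nor ε. By Lemma 1 and (2), g ≍ 1/x on [ε/4, 1).

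Let ξ_k be the midpoint of I_k, and let y_k = T(ξ_k). Give node k the mass m_k = y_k^{γ−1} ≥ 1. Give the link e = (j → i) the weight w_e = P_iP_j and the cost ξ_i^γ w_e. For a set 𝒜, let m(𝒜) be its mass, and let Φ(𝒜) be the total cost of the links with exactly one end in 𝒜.

*The initial set.* Let 𝒜₀ consist of the initially red nodes and all nodes with y_k ≤ ε or ξ_k ≥ 1 − ε. The added nodes cut O(ε²N) links of cost O(ε^{γ−2}) and O(ε^{1/5}N) links of cost O(1). The remaining nodes have degrees, masses and link costs bounded in terms of ε. Thus

$$\Phi(\mathcal A_0)+m(\mathcal A_0)\le\big(C\varepsilon^\gamma/\gamma+C_\varepsilon f(0)\big)N.\tag{13}$$

*Energy balance.* Grow a set 𝒜 from 𝒜₀ by adding each node when it first turns red. When k is added, put τ_e = +1 for its links to 𝒜 and τ_e = −1 for its other links. Since a = b and all red nodes are in 𝒜, we have Σw_eτ_e ≥ 0. The decrease of Φ is at least

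$$y_k^\gamma\sum_e w_e\tau_e-C\gamma m_k .$$

To check this, replace the factor ξ_i^γ by y_k^γ on each link of k. The error on links to children is o(1). On links from parents it is at most 2γξ_k y_k^γ·Cξ_k⁻² if k is in the left half, and at most Cγ ln(1/y_k) if k is in the right half. Both are at most Cγm_k.

Fix a small absolute constant η. Let D be the set of nodes in the right half that have y_k ≤ η and three children. For such a node outside 𝒜₀, the three links to children have asymptotically equal weights of order 1/y_k, while links from parents have weight O(1). These terms cannot cancel, so Σw_eτ_e ≥ c/y_k. Summing over all additions gives

$$\Phi(\mathcal A)+c\,m(\mathcal A\cap D)\le\Phi(\mathcal A_0)+c\,m(\mathcal A_0)+C\gamma\,m(\mathcal A).\tag{14}$$

*Paths to D.* Consider first a node in the right half with y_k ≤ η/2. There 5/4 < T′ < 4/3, so the fractional part of NT(x_j) advances by between 1/4 and 1/3 per cell. It wraps around at least once in every four cells. A wrap produces a node of D unless it lands exactly on an integer, and this cannot happen at two successive wraps. Consecutive nodes share a child except at such a landing. So, moving left or right through shared children, we reach D in a bounded number of steps.

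From any other node, we follow left parents until the position is at most η/3. We then step to a right parent and continue as above.

For k ∉ 𝒜₀ this gives a path of bounded length. Each of its links costs at least c·m_k, and its endpoint has mass at least c·m_k. Every link and every endpoint is used by a bounded number of paths. If k ∈ 𝒜, its path either leaves 𝒜 or ends in 𝒜 ∩ D. Hence

$$m(\mathcal A)\le m(\mathcal A_0)+C\big[\Phi(\mathcal A)+m(\mathcal A\cap D)\big].\tag{15}$$

For γ small enough, (14) and (15) give |𝒜| ≤ m(𝒜) ≤ C[Φ(𝒜₀) + m(𝒜₀)]. By (13), this is at most δN once ε and then p are small enough. ∎

## 7. Discussion

The same network, with the same PageRank, resists every small coalition at a = 1/2 and follows a single node at a ≥ 0.8. The deciding node has rank about √(N/2), and one more elite member takes the final red fraction from almost 0 to almost 1. The threshold 3/4 has a local origin: it is where one parent begins to outweigh three children. It does not depend on z₁, which sets the PageRank exponent.

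We counted self-links in Σ_i. If they are omitted, the copying argument of Section 4.1 applies from node 2 onward. Node 1 copies node 2, by (3) and the bound P₂ ≥ 2^{−z₁}P₁ from (1). The pair {1, 2} then replaces {K, K+1}. Bistability persists, and for a ≥ 0.8 an elite of two nodes suffices.

Our theorems concern large N and unlimited time. They do not contradict the data of [6], whose bistability diagrams used N = 10⁴ and at most 150 iterations. Near the pivot, a left-branch link advances the rank by a bounded amount, so the pivot's color travels along a chain of order √N nodes. This may explain why little bistability was seen, but we have not proved that it does.

The range a < 1/2 remains open, as does the question whether the pivot controls almost all nodes for 3/4 < a < 0.8. We have not treated the PROF-Sznajd model or the Chirikov map.
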